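\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue,hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cut}{\mathrm{cut}}
\newcommand{\cross}{\mathrm{cr}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}

\title{All-Pairs Minimum Cut with Cut Queries, Without Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof that a Gomory-Hu tree of an unweighted
graph on $n$ vertices can be constructed, with high probability, using
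$O(n^{3/2}\log^2 n)$ cut queries. This implies the $\tO(n^{7/4})$ bound of
Kenneth-Mordoch and Krauthgamer and matches their later $\tO(n^{3/2})$ bound.
Both earlier proofs rely on cut sparsifiers and expander decomposition. Ours
labels each vertex by a random neighbor, and is analyzed with Markov's
inequality and a union bound.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

How much of a graph must one learn in order to know its minimum cuts? The
\emph{cut-query model} of Rubinstein, Schramm and Weinberg \cite{RSW18} makes
this question precise. An algorithm knows the vertex set of a graph $G=(V,E)$,
with $n=|V|$, but not its edges. It may submit any set $S\subseteq V$ and receive
$\cut(S)=|E(S,V\setminus S)|$, where $E(A,B)$ denotes the set of edges between
$A$ and $B$. Only the queries are counted. The model is a standard test case for
submodular function minimization, and since $O(n^2)$ queries reveal the entire
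graph, the aim is to use substantially fewer. As in the works we compare with,
$G$ is unweighted, meaning simple and undirected, and $\tO(\cdot)$ suppresses
factors polylogarithmic in $n$.

The all-pairs minimum cut problem asks for a minimum $s,t$-cut for each pair
$s,t\in V$, and its solution can be stored in a single tree, the Gomory-Hu tree
\cite{GH61}. Kenneth-Mordoch and Krauthgamer showed that this tree can be
constructed using $\tO(n^{7/4})$ cut queries \cite{KK25b}, and soon afterwards
gave a simpler algorithm that uses $\tO(n^{3/2})$ queries \cite{KK26}. The latter
is the best bound and the simplest proof that we know of. Both algorithms go
through the same chain of constructions: approximate cut sparsifiers
\cite{RSW18} are used to compute an expander decomposition, whose clusters are
then shaved and contracted into a friendly cut sparsifier \cite{AKT22}.

Our contribution is a proof that needs no part of this chain. The only result it
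takes from the literature is that Gomory-Hu trees exist.

\begin{theorem}
\label{thm:main}
For every constant $c>0$, there is a randomized algorithm that, given cut-query
access to an unweighted graph $G$ on $n$ vertices, makes $O(n^{3/2}\log^2 n)$ cut
queries and outputs a Gomory-Hu tree of $G$ with probability at least $1-n^{-c}$.
\end{theorem}

The query bound holds in every execution. In particular, Theorem~\ref{thm:main}
implies the main theorem of \cite{KK25b}.

\subsection{Technical Overview}
\label{sec:overview}

The algorithm partitions the vertices and learns the \emph{outer edges} of the
partition, namely those whose endpoints lie in different parts. We say that a
partition \emph{separates} two vertices if they lie in different parts. We cannot
afford to separate every pair that is separated by some minimum $s,t$-cut, since
in a clique that is every pair. It turns out to be enough to exempt the two
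terminals.

\begin{definition}
\label{def:separable}
A pair of vertices $(u,v)$ is \emph{separable} if there are distinct
$s,t\in V\setminus\{u,v\}$ and a minimum $s,t$-cut $S$ such that $u\in S$ and
$v\notin S$.
\end{definition}

If a partition separates all separable pairs, then a minimum $s,t$-cut splits off
at most one vertex from each part. The value of such a cut can be read from the
outer edges and the vertex degrees. This yields the following reduction, which is
a variant of the encoding theorem of \cite{KK26} and is proved in
Section~\ref{sec:gomory-hu}.

\begin{lemma}[From a Partition to a Tree]
\label{lem:reduction}
There is a deterministic algorithm that, given cut-query access to $G$ and a
partition $\PP$ of $V$ with $m$ outer edges, makes $O(n+m\log n)$ cut queries. If
$\PP$ separates every separable pair, it outputs a Gomory-Hu tree of $G$.
\end{lemma}

There are fewer than $n^2$ separable pairs, so it suffices to separate each one
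with constant probability. This is our main lemma, proved in
Section~\ref{sec:partition}.

\begin{lemma}[Random Partition]
\label{lem:partition}
There is a randomized algorithm that always makes $O(n^{3/2})$ cut queries and
returns a partition of $V$ with $O(n^{3/2})$ outer edges, such that each
separable pair is separated with probability at least $1/16$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm of Lemma~\ref{lem:partition} independently
$\ell=\lceil 16(c+2)\ln n\rceil$ times, and let $\PP$ be the common refinement of
the resulting partitions. An outer edge of $\PP$ is an outer edge of one of these
partitions, so $\PP$ has $O(n^{3/2}\log n)$ outer edges. By a union bound, the
probability that $\PP$ fails to separate some separable pair is at most
$n^2(15/16)^\ell\le n^{-c}$. Now apply Lemma~\ref{lem:reduction} to $\PP$. The
total number of queries is $O(n^{3/2}\log^2 n)$.
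\end{proof}

To prove Lemma~\ref{lem:partition}, we label each vertex $x$ by a uniformly random
neighbor $\pi(x)$ and group together vertices with the same label. The choices
are correlated so that, after setting aside vertices of total degree
$O(n^{3/2})$, only $O(\sqrt n)$ groups remain. This is a form of star contraction
\cite{AEG22}. Its usual analysis shows that, with constant probability, \emph{no}
vertex chooses a neighbor across a given cut $S$. For a minimum $s,t$-cut this is
too much to ask. Such a cut may have $\Omega(n)$ edges between vertices of degree
$\Theta(\sqrt n)$, and then $\Omega(\sqrt n)$ vertices are expected to choose
across it.

We therefore let the cut move. Replace $S$ by
\[
  S^\pi=\{x\in V : \pi(x)\in S\},
\]
which never splits a group. A vertex that changes sides raises the cut value by
at most its degree, but it changes sides with probability equal to the fraction
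of its edges that cross $S$. The degrees cancel, and the expected value of
$S^\pi$ is at most $3\,\cut(S)<3n$. Moreover, a vertex other than $s,t$ stays on
its side with probability at least $1/2$, so $S^\pi$ has a constant probability
of still separating a given pair $u,v$. Hence it suffices to split the
$O(\sqrt n)$ groups along cuts of value $O(n)$ for as long as possible, which
creates only $O(n^{3/2})$ outer edges.

\subsection{Related Work}

\paragraph*{All-Pairs Minimum Cut}
The first algorithm in this model \cite{KK25b} reduces the problem to
single-source minimum cuts and then to a weak form of isolating cuts. It finds
the friendly cuts using the sparsifier of Abboud, Krauthgamer and Trabelsi
\cite{AKT22}, and the unfriendly ones using star contraction. The closest work to
ours is \cite{KK26}, which shows that a friendly cut sparsifier and the vertex
degrees already determine a minimum $s,t$-cut for every pair. The idea of using
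degrees to account for the terminals is theirs, and so is the star transform in
Remark~\ref{rem:time}. Our Lemma~\ref{lem:partition} replaces the construction of
the sparsifier, and Definition~\ref{def:separable} replaces their case analysis
of friendly and unfriendly cuts.

\paragraph*{Random Contraction}
Ghaffari, Nowicki and Thorup \cite{GNT20} find global minimum cuts by contracting
random edges at each vertex, sparsifying the result, and combining $O(\log n)$
repetitions by voting. Our algorithm has the same outline, and
Claim~\ref{clm:min-cut} is the familiar observation behind their analysis.
Restricting the choices to a few random centers is due to Apers et al.\
\cite{AEG22}, and low-degree vertices are exempted from the contraction in
\cite{KK25a,KK25b}. Taking the first neighbor in a shared random order is
min-hashing \cite{Bro97}. The way we count the edges created by splitting along
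small cuts is standard in work on sparse certificates \cite{NI92,BK96}. What we
have not seen before is the analysis through the moved cut $S^\pi$, which
separates one pair at a time instead of preserving an entire cut.

\paragraph*{Cut Query Algorithms}
Randomized algorithms find a global minimum cut using $O(n)$ queries in
unweighted graphs \cite{AEG22} and $\tO(n)$ queries in weighted graphs
\cite{MN20}, and deterministic ones use $\tO(n^{3/2})$ queries
\cite{Ken26,Lee26}. For a single minimum $s,t$-cut, the bounds preceding
\cite{KK26} were $\tO(n^{5/3})$ \cite{RSW18}, later achieved deterministically
\cite{ASW25}, and $\tO(n^{8/5})$ \cite{JNS25}.

\subsection{Future Work}

Our proof does not improve the exponent $3/2$, which is conjectured in
\cite{KK26} to be optimal even for a single pair $s,t$. It would be interesting to
derandomize Lemma~\ref{lem:partition}, which is the only randomized step. Weighted
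graphs seem to need a different idea, because we rely on every minimum $s,t$-cut
having value less than $n$.

\section{Preliminaries}
\label{sec:preliminaries}

Assume $n\ge2$. An \emph{$s,t$-cut} is a set $S\subseteq V$ with $s\in S$ and
$t\notin S$, and its value is $\cut(S)$. We write $\cross_S(x)$ for the number of
neighbors of $x$ on the opposite side of $S$ from $x$, so
$\sum_{x\in V}\cross_S(x)=2\,\cut(S)$.

\paragraph{Cut Query Primitives}
The degree of a vertex is given by one query. All our other queries are made
through the following standard claim.

\begin{claim}
\label{clm:queries}
For disjoint $A,B\subseteq V$, three cut queries determine $|E(A,B)|$. For a
vertex $x\notin B$, the edges of $E(\{x\},B)$ can be listed using $O(1+d\log n)$
cut queries, where $d$ is their number.
\end{claim}

\begin{proof}
The first part follows from $2|E(A,B)|=\cut(A)+\cut(B)-\cut(A\cup B)$. For the
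second, compute $|E(\{x\},B)|$. If it is zero, stop. Otherwise, report the edge
if $|B|=1$, and recurse on the two halves of $B$ if $|B|>1$. The recursion has
$O(\log n)$ levels, and at most $d$ sets are halved on each level.
\end{proof}

\paragraph{Minimum Cuts}
We need two properties of minimum $s,t$-cuts.

\begin{claim}
\label{clm:min-cut}
If $S$ is a minimum $s,t$-cut, then $\cut(S)<n$, and $\cross_S(x)\le\deg(x)/2$ for
every $x\notin\{s,t\}$.
\end{claim}

\begin{proof}
Since $G$ is simple, $\cut(S)\le\deg(s)<n$. Moving $x$ to the other side gives
another $s,t$-cut and changes the value by $\deg(x)-2\,\cross_S(x)$, which must
therefore be nonnegative.
\end{proof}

\paragraph{Gomory-Hu Trees}
A \emph{Gomory-Hu tree} of $G$ is a weighted tree $T$ on $V$ such that, for every
edge $xy$ of $T$, the component of $x$ in $T-xy$ is a minimum $x,y$-cut of $G$,
and the weight of $xy$ is the value of this cut. Deleting a lightest edge on the
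path from $s$ to $t$ in $T$ then gives a minimum $s,t$-cut of $G$, because every
$s,t$-cut separates the endpoints of some edge of this path.

\begin{theorem}[\cite{GH61}]
\label{thm:gh}
Every undirected graph has a Gomory-Hu tree.
\end{theorem}

\section{The Random Partition}
\label{sec:partition}

This section proves Lemma~\ref{lem:partition}. We first define the labels. Draw
two independent uniformly random orderings of $V$, and let each vertex select one
of them by an independent fair coin. Define $\pi(x)$ to be the first neighbor of
$x$ in the ordering that $x$ selected, with $\pi(x)=x$ if $x$ is isolated. For
any fixed outcome of the coins, the label of each non-isolated vertex is uniform
among its neighbors, and two vertices that selected different orderings have
independent labels. (This independence is the reason for using two orderings.)

Let $r=\lceil\sqrt n\,\rceil$. Call $x$ \emph{covered} if it has a neighbor among
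the first $r$ vertices of its ordering, and let $W$ be the set of covered
vertices. A \emph{star} is a nonempty set of the form $\{x\in W:\pi(x)=z\}$ for
some $z\in V$. Note that $z$ is only a label and need not belong to its star. The
stars partition $W$, and there are at most $2r$ of them.
Algorithm~\ref{alg:partition} computes the labels of the covered vertices only.
The other labels are used just in the analysis.

\begin{algorithm}[ht]
\caption{Random Partition}
\label{alg:partition}
\begin{algorithmic}[1]
\State draw the two orderings and the coins
\State find $W$ and the stars, by testing each vertex for adjacency to the first
       $r$ vertices of its ordering \label{line:stars}
\If{$\sum_{x\notin W}\deg(x)>32n^{3/2}$} \Return $\{V\}$ \label{line:abort}
\EndIf
\State count the edges between every two stars \label{line:count}
\State $\QQ\gets\{W\}$
\While{some union of stars $X$ with $|E(X,W\setminus X)|\le 96n$ splits a part of
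       $\QQ$}
  \State replace every $K\in\QQ$ by $K\cap X$ and $K\setminus X$
\EndWhile
\State \Return $\QQ\cup\{\{x\}:x\notin W\}$
       \Comment{empty parts are always discarded}
\end{algorithmic}
\end{algorithm}

The analysis rests on two expectations.

\begin{claim}
\label{clm:moved-cut}
For every $S\subseteq V$, the set $S^\pi=\{x\in V:\pi(x)\in S\}$ satisfies
$\E[\cut(S^\pi)]\le 3\,\cut(S)$.
\end{claim}

\begin{proof}
Let $D$ be the symmetric difference of $S$ and $S^\pi$. A non-isolated vertex $x$
belongs to $D$ with probability $\cross_S(x)/\deg(x)$. An edge that crosses
$S^\pi$ either crosses $S$ or has an endpoint in $D$. Therefore,
\[
  \E[\cut(S^\pi)]
  \le \cut(S)+\sum_{x\in V}\deg(x)\Pr[x\in D]
  = \cut(S)+\sum_{x\in V}\cross_S(x)
  = 3\,\cut(S). \qedhere
\]
\end{proof}

\begin{claim}
\label{clm:uncovered}
$\E\big[\sum_{x\notin W}\deg(x)\big]\le n^{3/2}$.
\end{claim}

\begin{proof}
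A vertex of degree $d$ is uncovered with probability at most
$(1-d/n)^r\le e^{-dr/n}$. Since $ye^{-y}\le1$ for all $y\ge 0$, its expected
contribution to the sum is at most $d\,e^{-dr/n}\le n/r\le\sqrt n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
We begin with the number of queries. By Claim~\ref{clm:queries},
lines~\ref{line:stars}, \ref{line:abort} and~\ref{line:count} use $O(nr)$, $O(n)$
and $O(r^2)$ queries, respectively. The loop uses none, because the counts from
line~\ref{line:count} determine $|E(X,W\setminus X)|$ for every union of stars
$X$. The total is $O(n^{3/2})$.

Next we count the outer edges. The partition $\{V\}$ has none, so suppose that the
algorithm passes line~\ref{line:abort}. Then at most $32n^{3/2}$ edges have an
uncovered endpoint. Every part of $\QQ$ is a union of stars and each iteration
increases the number of parts, so there are at most $2r$ iterations. Each of them
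creates at most $96n$ outer edges inside $W$. The total is at most
$32n^{3/2}+192nr=O(n^{3/2})$.

Finally, fix a separable pair $(u,v)$ and a cut $S$ as in
Definition~\ref{def:separable}. Consider the following three events.
\begin{enumerate}
\item \emph{$u\in S^\pi$ and $v\notin S^\pi$.} With probability $1/2$, the
  vertices $u$ and $v$ select different orderings. Conditioned on this, their
  labels are independent. Since neither vertex is a terminal,
  Claim~\ref{clm:min-cut} shows that each has its label on its own side of $S$
  with probability at least $1/2$. So this event has probability at least $1/8$.
\item \emph{$\cut(S^\pi)\le 96n$.} By Claims~\ref{clm:min-cut}
  and~\ref{clm:moved-cut}, $\E[\cut(S^\pi)]<3n$. By Markov's inequality, this
  event fails with probability at most $1/32$.
\item \emph{The algorithm passes line~\ref{line:abort}.} By
  Claim~\ref{clm:uncovered} and Markov's inequality, this event fails with
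  probability at most $1/32$.
\end{enumerate}
All three occur with probability at least $1/8-1/32-1/32=1/16$, and we show that
$u$ and $v$ are then separated. If one of them is uncovered, it forms a part by
itself. Otherwise, $X=S^\pi\cap W$ is a union of stars that contains $u$ but not
$v$, and $|E(X,W\setminus X)|\le\cut(S^\pi)\le96n$. The loop cannot terminate
while $u$ and $v$ share a part, because $X$ would split that part.
\end{proof}

\section{Gomory-Hu Algorithm}
\label{sec:gomory-hu}

It remains to turn the partition into a tree.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
For each part $K\in\PP$ and each $x\in K$, use Claim~\ref{clm:queries} to list the
edges $E(\{x\},V\setminus K)$ and to compute
$d_\PP(x)=|E(\{x\},K\setminus\{x\})|$. This takes $O(n+m\log n)$ queries, and the
algorithm makes no others.

Call a set $S\subseteq V$ \emph{tame} if every part $K\in\PP$ satisfies
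$|K\cap S|\le1$ or $|K\setminus S|\le1$. The algorithm can compute the value of
every tame set $S$. Indeed, it knows which outer edges cross $S$. A part that
lies entirely on one side contains no crossing edge. Any other part has a vertex
$x$ that is alone on its side, and thus contains exactly $d_\PP(x)$ crossing
edges.

Now assume that $\PP$ separates every separable pair. We claim that every minimum
$s,t$-cut $S$ is tame. If not, some part has two vertices in $S$ and two outside
$S$, so it contains a vertex $u\in S\setminus\{s\}$ and a vertex
$v\notin S\cup\{t\}$. Then $u,v\notin\{s,t\}$, so $(u,v)$ is a separable pair
inside one part, a contradiction.

Hence, for all $s,t$, the minimum $s,t$-cuts are exactly the tame $s,t$-cuts of
least value. The algorithm thus knows all of these cuts and their values, and can
decide without any query whether a given tree on $V$, with suitable weights, is a
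Gomory-Hu tree. It tries all trees on $V$ and outputs one that passes this test.
Such a tree exists by Theorem~\ref{thm:gh}.
\end{proof}

\begin{remark}[Running Time]
\label{rem:time}
Theorem~\ref{thm:main} concerns only queries, but the algorithm can also be made
to run in polynomial time. The loop condition in Algorithm~\ref{alg:partition} is
checked by computing minimum cuts between pairs of stars, in the known multigraph
whose nodes are the stars.

To avoid enumerating trees, use the star transform of \cite{KK26}. Let $H$
consist of $V$, the outer edges, and a new vertex $z_K$ for each part $K$, joined
to every $x\in K$ by an edge of weight $d_\PP(x)$. Every cut $Y$ of $H$ has value
at least $\cut(Y\cap V)$, because an edge of $G$ inside $K$ that crosses
$Y\cap V$ has an endpoint on the side opposite to $z_K$. If $S$ is tame, then
placing each $z_K$ with the majority of $K$ extends $S$ to a cut of $H$ of value
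exactly $\cut(S)$. So for $s,t\in V$, every minimum $s,t$-cut of $H$ restricts to
a minimum $s,t$-cut of $G$ of the same value. The Gomory-Hu algorithm for $H$
with terminal set $V$ (see \cite[Section~15.4]{Sch03}) finds in polynomial time a
tree on $V$ in which each edge $xy$ induces the restriction to $V$ of a minimum
$x,y$-cut of $H$, and is weighted by its value. This is a Gomory-Hu tree of $G$.
\end{remark}

\end{document}
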